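\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Fluctuations of the distance in inhomogeneous random graphs\\ without tail assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_N$ be the distance between two uniform nodes of a sparse random graph with independent edges. We prove that $H_N$, conditioned to be finite, has tight fluctuations whenever the edge probabilities converge in the cut metric to an irreducible supercritical kernel. No moment condition is needed.

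When the convergence holds in $L^2$ and the kernel is not bipartite, we identify the law of the fluctuations. We show that the usual logarithmic centering is correct if and only if the Perron eigenvectors have bounded entropy. For graphs defined by i.i.d.\ capacities $\Lambda$, the limit law thus needs only a finite variance, and the centering $\log_\nu N$ is then correct if and only if $\EE[\Lambda^2\log^+\Lambda]<\infty$. For capacities with a finite mean we give the centering up to a bounded error, also at the critical power-law exponent three.

The proofs use the BK inequality and a nonlinear recursion for Laplace transforms.
\end{abstract}

\section{Introduction}

The distance between two typical nodes of a sparse random graph is known to first order in great generality. Much less is known about its fluctuations. Van den Esker, van der Hofstad and Hooghiemstra \cite{EHH} determined them for graphs whose edge probabilities are governed by products of node capacities. They found that the distance stays within a bounded window around $\log_\nu N$, with a law given by two martingale limits. Their theorem requires bounded moments of some order strictly larger than two, as well as polynomial rates of convergence. They asked for an extension to the general inhomogeneous random graphs of Bollob\'as, Janson and Riordan \cite{BJR07}, and pointed out that it was not clear what should replace the tail assumption there.

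We show that tightness holds in that general setting with no tail assumption at all. The limit law holds under convergence in $L^2$, which for capacities means convergence of the second moment. In this range the centering of \cite{EHH} can be wrong, and we determine when and by how much.

\subsection{Model assumptions}

For each $N$ let $(a_{ij})_{i,j\le N}$ be a symmetric non-negative matrix. The graph $G_N$ has nodes $1,\dots,N$, and distinct nodes $i,j$ are joined independently with probability
\[
p_{ij}=h(a_{ij}),\qquad\text{where } h:[0,\infty)\to[0,1] \text{ is fixed and } h(x)=x+O(x^2)\text{ near }0 .
\]
We put $p_{ii}=0$. Every graph with independent edges has this form, with $h(x)=x\wedge1$. We identify node $i$ with the interval $((i-1)/N,i/N]$, so that vectors and matrices become step functions. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2$, and $\kappa_N$ for the step function with values $Na_{ij}$.

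Let $\kappa\ge0$ be a symmetric integrable function on $(0,1]^2$. Put $Tf(x)=\int\kappa(x,y)f(y)\,dy$, and let $\nu\le\infty$ be the norm of $T$ on $L^2$. We always assume that $\nu>1$, and that $\kappa$ is irreducible on $\Omega=\{T1>0\}$. The latter means that $\Omega$ cannot be split into two sets of positive measure between which $\kappa$ vanishes a.e. We use two conditions.

\paragraph{(K1) Convergence in the cut metric:} The step function with values $Np_{ij}$ converges to $\kappa$, up to measure-preserving rearrangements, in the norm $\sup_{A,B}|\int_{A\times B}\cdot\,|$.

\paragraph{(K2) Convergence in $L^2$:} $\kappa\in L^2$ and $\|\kappa_N-\kappa\|\to0$. Moreover, $\kappa$ is not bipartite, i.e., $-\nu$ is not an eigenvalue of $T$.

\medskip
Since $h(x)\le Cx$, convergence of $\kappa_N$ in $L^1$ implies (K1). In particular (K2) implies (K1). Under (K2), $T$ is compact and $\nu$ is a simple eigenvalue, with a unit eigenfunction $\psi\ge0$. Let $T_N$, $\nu_N$ and $\psi_N$ be the corresponding objects for $\kappa_N$. Thus $\nu_N$ is the largest eigenvalue of $(a_{ij})$, and $\nu_N\to\nu$, $\|\psi_N-\psi\|\to0$.

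Let $(Z_k)_{k\ge0}$ be the branching process that starts from one individual of uniform type, and in which the children of an individual of type $x$ form a Poisson process with intensity $\kappa(x,y)\,dy$. Its survival probability $\rho$ is positive. We write $Z_k(f)$ for the sum of $f$ over the types in generation $k$.

\subsection{Special cases}

\begin{itemize}
\item {\bf General kernels.} Given the node types, the graphs of \cite{BJR07} with an irreducible supercritical limiting kernel satisfy (K1) in probability \cite[Section 1.2]{BJR10}. Suppose that $a_{ij}=\kappa(x_i,x_j)/N$ for $i\neq j$ and $a_{ii}=0$, with i.i.d.\ uniform types and a non-bipartite $\kappa\in L^2$. Then (K2) holds in probability after sorting the types, as one sees by approximating $\kappa$ by a continuous kernel.

\item {\bf Capacities.} Let $a_{ij}=\lambda_i\lambda_j/l_N$, where $\lambda_i>0$ and $l_N=\sum_i\lambda_i$. This is the class of \cite{EHH}. It contains the Poissonian, the expected degree and the generalized random graph, for which $h(x)$ is $1-e^{-x}$, $x\wedge1$ and $x/(1+x)$. Consider the following conditions.
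\begin{itemize}
\item[\bf(R1)] The capacity of a uniform node converges in law to some $\Lambda\ge0$. Moreover $\mu_N=l_N/N\to\mu=\EE\Lambda\in(0,\infty)$, and $\nu=\EE[\Lambda^2]/\mu\in(1,\infty]$.
\item[\bf(R2)] In addition, $\nu_N=\sum_i\lambda_i^2/l_N\to\nu<\infty$.
\end{itemize}
After sorting, the capacities converge to the quantile function of $\Lambda$, in $L^1$ under (R1) and in $L^2$ under (R2). Hence (R1) implies (K1), and (R2) implies (K2) with $\psi_N(i)=\lambda_i/\sqrt{\mu_N\nu_N}$.
\end{itemize}

\subsection{Main results}

Let $d$ be the graph distance in $G_N$, and $H_N=d(A_1,A_2)$ for independent uniform nodes $A_1,A_2$. We say that $H_N-m_N$ is \emph{tight} if
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\PP(|H_N-m_N|>K\mid H_N<\infty)=0 .
\]

\begin{theorem}[Tightness]\label{tight}
Under {\rm(K1)} there are integers $m_N$ such that $H_N-m_N$ is tight.
\end{theorem}

\begin{theorem}[Limit law]\label{law}
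Assume {\rm(K2)}. There are constants $c_k>0$, depending only on $\kappa$, such that $c_kZ_k(\psi)$ converges in law to a finite random variable $W$ with $\PP(W>0)=\rho$. With $b_N$ defined in \eqref{bN} below, and $W_1,W_2$ independent copies of $W$,
\begin{equation}\label{eq:law}
\sup_{t\in\mathbb Z}\Big|\PP(H_N>t)-\EE\exp\big(-\nu^{\,t-b_N}W_1W_2\big)\Big|\longrightarrow0 .
\end{equation}
\end{theorem}

The centering $b_N$ does not depend on $h$. Its size is governed by the entropy-like quantity
\[
L_N=\int\psi_N^2\log^+\psi_N .
\]
Let $W^*$ be the limit of the non-negative martingale $\nu^{-k}Z_k(\psi)$.

\begin{theorem}[The centering]\label{centre}
Assume {\rm(K2)}. For every $\eps>0$ there is a $C_\eps$ such that, for large $N$,
\begin{equation}\label{eq:centre}
\Big|b_N-\log_{\nu_N}N-\frac{2L_N}{(\log\nu)^2}\Big|\le\eps L_N+C_\eps .
\end{equation}
In particular, $H_N-\log_{\nu_N}N$ is tight if and only if $L_N$ is bounded. If the functions $\psi_N^2\log^+\psi_N$ are uniformly integrable, then, with $W_1^*,W_2^*$ independent copies of $W^*$,
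\begin{equation}\label{eq:KS}
\sup_{t\in\mathbb Z}\Big|\PP(H_N>t)-\EE\exp\Big(-\frac{\nu}{\nu-1}\,\frac{\nu_N^{\,t}}{N}\,W_1^*W_2^*\Big)\Big|\longrightarrow0 .
\end{equation}
\end{theorem}

The hypotheses of \cite{EHH} imply (R2), the uniform integrability, and $(\nu_N-\nu)\log N\to0$. Their martingale limit is $\sqrt{\nu/\mu}\,W^*$, so their main theorem is a special case of \eqref{eq:KS}. For i.i.d.\ capacities we obtain the exact range of validity of their conclusion.

\begin{cor}[I.i.d.\ capacities]\label{iid}
Let the capacities be i.i.d.\ copies of $\Lambda>0$, with $\EE[\Lambda^2]<\infty$ and $\nu>1$. Then \eqref{eq:law} holds almost surely, conditionally on the capacities. If $\EE[\Lambda^2\log^+\Lambda]<\infty$, then \eqref{eq:KS} holds in probability with $\nu$ in place of $\nu_N$. Otherwise $H_N-\log_\nu N\to\infty$ in probability.
\end{cor}

For capacities, one formula gives the centering whether or not the variance is finite. Put
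\[
\phi_N(s)=\frac1{l_N}\sum_{i}\lambda_i(1-e^{-s\lambda_i}).
\]
Fix $s_*>0$ with $\EE[\Lambda(1-e^{-s_*\Lambda})]>\mu s_*$, which is possible as $\nu>1$. Let $n_N$ be the least $n$ for which the $n$-th iterate satisfies $\phi_N^n(N^{-1/2})\ge s_*$.

\begin{theorem}[Capacities with a finite mean]\label{cap}
Assume {\rm(R1)}, and that $h(x)\ge h_0(x\wedge1)$ for some $h_0>0$. Then $H_N-2n_N$ is tight.
\end{theorem}

The three choices of $h$ named above satisfy this condition.

\begin{cor}[Exponent three]\label{three}
Let $\lambda_i=\sigma\sqrt{N/i}$ with $\sigma>0$, and let $h$ be as in Theorem \ref{cap}. With $\operatorname{li}(x)=\int_2^x dy/\log y$, the sequence
\[
H_N-\frac2\sigma\operatorname{li}\Big(\frac\sigma2\log N\Big)+\log\log\log N
\]
is tight.
\end{cor}

Under (K1) alone we do not identify the law of the fluctuations, and we give the centering only for capacities.

\subsection{Relations with earlier work}

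The closest result is that of \cite{EHH}, which builds on the analysis of the configuration model in \cite{HHM}. For general kernels, first-order asymptotics are in \cite[Theorem 3.14]{BJR07}, and approximations to the distance distribution are studied in \cite{LJ}. Barbour and Reinert \cite{BR} obtain a law of the form \eqref{eq:KS} for intersection graphs with finitely many types.

For first passage percolation with continuous weights, limit laws are proved in \cite{BHH} under a uniform $X^2\log X$ condition on the degrees, and in \cite{KK,DK} for kernels with constant row sums. For degree exponents in $(2,3)$, fluctuations in the configuration model are treated in \cite{HHZ,HK}. At exponent three, Dereich, M\"onch and M\"orters \cite{DMM} found the first-order term $\log N/\log\log N$. We know of no earlier fluctuation result for general kernels, at exponent three, or for finite variance without the $X^2\log X$ condition.

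Several ideas below come from elsewhere. Concentration of Lipschitz functions by isoperimetry goes back to \cite{AM}, and \cite{BCL} uses isoperimetry to compare typical distances within one random graph. Deducing tightness from a comparison with two independent copies is in the spirit of Dekking and Host \cite{DH}. Lemma \ref{pairing} is a standard fact about $T$-joins. The constants $c_k$ are a Seneta--Heyde norming \cite{Sen,Hey}; see \cite{Hop,RSZ} for versions with several types. Finally, the identity \eqref{hazard} is adapted from \cite{EHH}.

\subsection{Organization of the paper}

Section \ref{s:tight} proves Theorem \ref{tight}. Section \ref{s:bp} studies the branching process, and Section \ref{s:law} proves Theorems \ref{law} and \ref{centre}. Section \ref{s:cap} proves Theorem \ref{cap}. The two corollaries are derived in the appendices. We write {\bf whp} for ``with probability tending to one''.

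\section{Tightness}\label{s:tight}

Assume (K1), and let $\cC_1,\cC_2$ be the two largest components of $G_N$. We use the following result of Bollob\'as, Janson and Riordan \cite[Theorems 1.1 and 1.3]{BJR10}.

\begin{theorem}\label{stab}
Suppose that $\Omega$ has full measure. Then $|\cC_1|/N\to\rho$ and $|\cC_2|/N\to0$ in probability. For every $\eps>0$ there is a $\delta>0$ such that, {\bf whp}, every graph obtained by deleting at most $\delta N$ nodes, and then adding or deleting at most $\delta N$ edges, has a largest component of size within $\eps N$ of $\rho N$.
\end{theorem}

If $\Omega$ does not have full measure, apply this to the subgraph induced by the nodes whose expected degree exceeds a threshold tending slowly to zero. Its limiting kernel is the normalized restriction of $\kappa$ to $\Omega$. Only $\op(N)$ edges lie outside this subgraph, and the connections they create can be reproduced by adding $\op(N)$ edges inside it. So the statements about $\cC_1$, $\cC_2$ and the deletion of nodes remain true. In particular,
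\begin{equation}\label{conn}
\PP(H_N<\infty)\to\rho^2 .
\end{equation}

We first concentrate $H_N$ around a random value.

\begin{lemma}\label{quenched}
There is an integer-valued function $\mathsf M=\mathsf M(G_N)$ of the graph such that
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\PP(H_N<\infty,\ |H_N-\mathsf M|>K)=0 .
\]
\end{lemma}

\begin{proof}
Fix $\eps\in(0,\rho/4)$. By Theorem \ref{stab} there is a $\delta>0$ such that, {\bf whp}, removing any $\delta N$ nodes from $\cC_1$ leaves a connected set of more than $|\cC_1|-\eps N$ nodes. Also $|\cC_1|>2\eps N$ {\bf whp}. Put $R=\lceil1/\delta\rceil$.

Let $F:\cC_1\to\mathbb Z$ change by at most one along each edge, and let $m$ be its lower median. Some level $b\in\{m+1,\dots,m+R\}$ contains at most $\delta N$ nodes. After removing this level, the large connected set must meet $\{F\le m\}$, so it lies in $\{F<b\}$. Arguing in the same way below $m$, we get $|F-m|\le R$ on all but $2\eps N$ nodes of $\cC_1$.

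Apply this to $d(u,\cdot)$ for $u\in\cC_1$, with lower median $m(u)$. Then apply it to $u\mapsto m(u)$, which also changes by at most one along edges, and call its lower median $\mathsf M$. We obtain $|d(u,v)-\mathsf M|\le2R$ for all but $4\eps N^2$ pairs in $\cC_1$. The other components contain only $\op(N^2)$ connected pairs.
\end{proof}

\begin{lemma}\label{pairing}
Any four distinct nodes of a connected graph can be split into two pairs that are joined by edge-disjoint shortest paths.
\end{lemma}

\begin{proof}
Choose the pairing and the paths to minimize the total length. Suppose that the paths share an edge $xy$. Name their ends so that they run $u\to x\to y\to v$ and $u'\to x\to y\to v'$. Joining $u$ to $u'$ through $x$, and $v$ to $v'$ through $y$, lowers the total length by at least two, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
Let $F_N(t)=\PP(\mathsf M\le t)$, and fix $\eps>0$. Let $U=(U_1,\dots,U_n)$ be independent uniform nodes. Let $\mathcal B$ be the event that two of them coincide, or fewer than four lie in $\cC_1$, or some pair is at a finite distance that differs from $\mathsf M$ by more than $K$. Choosing first $n$ and then the integer $K\ge1$, we have $\PP(\mathcal B)\le\eps$ for large $N$.

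Given $U$, the event $E_t=\{d(U_i,U_j)\le t\text{ for some }i\ne j\}$ is increasing in the edges. Write $E_t\circ E_t$ for the event that $E_t$ is witnessed by two disjoint sets of edges. The inequality of van den Berg and Kesten \cite{BK} gives $\PP(E_t\circ E_t\mid U)\le\PP(E_t\mid U)^2$. By Lemma \ref{pairing} and the definition of $\mathcal B$,
\[
\{\mathsf M\le t-K\}\setminus\mathcal B\subset E_t\circ E_t,\qquad E_t\subset\{\mathsf M\le t+K\}\cup\mathcal B .
\]
As $\mathsf M$ is independent of $U$, it follows that for all $t$,
\begin{equation}\label{square}
F_N(t-K)\le\eps+\EE\big[(F_N(t+K)+\PP(\mathcal B\mid U))^2\big]\le F_N(t+K)^2+4\eps .
\end{equation}
Given $\eta\in(0,\frac12)$, take $8\eps=\eta(1-\eta)$. If $F_N(t)\in[\eta,1-\eta]$, then \eqref{square} yields $F_N(t)-F_N(t-2K)\ge4\eps$. These differences sum to $2K$ over $t\in\mathbb Z$. Hence at most $K/(2\eps)$ integers satisfy $F_N(t)\in[\eta,1-\eta]$, and $\mathsf M$ is tight around its median $m_N$. Lemma \ref{quenched} and \eqref{conn} complete the proof.
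\end{proof}

\section{The branching process}\label{s:bp}

In this section and the next we assume (K2). The index $N=\infty$ refers to $\kappa$ itself. For non-negative $f\in L^2$ define
\[
\Psi f=T_N(1-e^{-f}).
\]
For $N=\infty$, the Laplace functional of a Poisson process gives
\begin{equation}\label{laplace}
\EE e^{-Z_k(f)}=\int e^{-\Psi^kf}.
\end{equation}
Every iterate of $\Psi$ is monotone, concave and subadditive, and fixes $0$. Consequently
\begin{equation}\label{basic}
\Psi^kf\le T_N^kf,\qquad \Psi^k(uf)\le u\Psi^kf\quad(u\ge1),\qquad|\Psi^kf-\Psi^kg|\le\Psi^k|f-g| .
\end{equation}

\subsection{An invariant cone}

Put $\pi f=\ip f{\psi_N}$, $Qf=f-(\pi f)\psi_N$ and $w(x)=\|\kappa_N(x,\cdot)\|$. Like $\Psi$, these depend on $N$. By the inequalities of Cauchy--Schwarz and Minkowski,
\begin{equation}\label{row}
|T_Nf|\le w\|f\|,\qquad\|T_Nf\|\le\ip w{|f|} .
\end{equation}
We have $T_N\to T$ in norm, and $\|TQ\|<\nu$ for $N=\infty$. So we can fix $\sqrt\nu<\theta<\alpha<\beta<\nu$, depending only on $\kappa$, and restrict to $N_0\le N\le\infty$, in such a way that
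\[
\|T_NQ\|\le\theta,\qquad(\beta+\nu)/2\le\nu_N\le\theta^2 .
\]
In particular $\psi_N\le w$. The functions $w$ converge in $L^2$ as $N\to\infty$, so
\[
\omega(r)=\sup\{\|w\xi\|:N_0\le N\le\infty,\ 0\le\xi\le1,\ \|\xi\|\le r\}\longrightarrow0\qquad(r\downarrow0).
\]
Taking for $\xi$ the indicator of one node gives $\eps_N:=\|w\|_\infty/\sqrt N\to0$.

By the mean value theorem, $\Psi f-\Psi g=T_N((1-\xi)(f-g))$ with $0\le\xi\le1\wedge(f+g)$. So \eqref{row} implies
\begin{equation}\label{lin}
\|\Psi f-\Psi g-T_N(f-g)\|\le\omega(\|f\|+\|g\|)\,\|f-g\| .
\end{equation}
Choose $\delta\in(0,1)$, depending only on $\kappa$, and then enlarge $N_0$, so that $2\omega(8\delta)\le\min\{\beta-\theta,(\nu-\beta)/2\}$. Let $\cK=\{f:\|Qf\|\le\pi f\}$. On this cone $\|f\|\le2\pi f$. Projecting \eqref{lin} by $\pi$ and by $Q$, we find for $f,g\ge0$ of norm at most $4\delta$ that
\begin{equation}\label{cone}
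f-g\in\cK\quad\Longrightarrow\quad\Psi f-\Psi g\in\cK\ \text{ and }\ \pi(\Psi f-\Psi g)\ge\beta\,\pi(f-g).
\end{equation}

Let $c_{N,k}$ be the smallest $c>0$ with $\pi\Psi^k(c\psi_N)=\delta$, and put $c_k=c_{\infty,k}$.

\begin{lemma}\label{orbit}
The number $c=c_{N,k}$ exists. Put $f_j=\Psi^j(c\psi_N)$ and $s_j=\pi f_j$ for $0\le j\le k$.
\begin{itemize}
\item[(a)] $f_j\in\cK$, and $\beta s_j\le s_{j+1}\le\nu_Ns_j$ for $j<k$. Also $\nu_Nc_{N,k+1}\ge c_{N,k}$.
\item[(b)] If $g\ge0$ and $\|g\|\le c/2$, then $\|\Psi^jg\|\le4\delta\beta^{j-k}$ for $j\le k$.
\item[(c)] If $f,g\ge0$ and $\|f-g\|\le\theta^{-2n}c/2$ for an integer $n\ge0$, then $\|\Psi^kf-\Psi^kg\|\le4\delta\beta^{-n}$.
\end{itemize}
\end{lemma}

\begin{proof}
By continuity there is a smallest $c$ with $\max_{j\le k}\pi\Psi^j(c\psi_N)=\delta$. For this $c$, induction with \eqref{cone} and $g=0$ gives $f_j\in\cK$ and $s_{j+1}\ge\beta s_j$. So the maximum is attained at $j=k$, and $c=c_{N,k}$. The other claims in (a) follow from $\Psi f\le T_Nf$.

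For (b), note that $f_0-g\in\cK$. Whenever $f_j-\Psi^jg\in\cK$, we have
\[
\|\Psi^jg\|\le\|f_j\|+2\pi(f_j-\Psi^jg)\le4s_j\le4\delta\beta^{j-k}.
\]
So \eqref{cone} carries the induction to the next step.

For (c), use \eqref{basic} and apply (b) to $|f-g|$, with $k+n$ in place of $k$. This is allowed since $c_{N,k+n}\ge\theta^{-2n}c$.
\end{proof}

For finite $N$ we define
\begin{equation}\label{bN}
k_N=\min\{k:c_{N,k}\le N^{-1/2}\},\qquad b_N=2k_N+\log_\nu\Big(\frac{\nu-1}{\nu}\,Nc_{N,k_N}^2\Big).
\end{equation}
By (a), $k_N\to\infty$ and $\theta^{-2}\le\sqrt N\,c_{N,k_N}\le1$. Thus $b_N=2k_N+O(1)$.

\subsection{Convergence of the Laplace transforms}

\begin{prop}\label{V}
There is a continuous map $V:[0,\infty)\to L^2$ such that
\[
\Psi^k(s\,c_{N,k}\psi_N)\longrightarrow V(s)\quad\text{in $L^2$, for all }s\ge0,
\]
whenever $k\to\infty$ and $N\to\infty$, where $N=\infty$ is allowed. Moreover, $c_kZ_k(\psi)$ converges in law to a finite $W$ with $\EE e^{-sW}=\int e^{-V(s)}$ and $\PP(W>0)=\rho$.
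\end{prop}

\begin{proof}
Take any sequence of pairs $(N,k)$ as in the statement. The functions $\Psi^k(sc_{N,k}\psi_N)$ are images under $T_N$ of functions bounded by one, so they form a precompact set. They are equicontinuous in $s$ by Lemma \ref{orbit}(c). Let $V$ be a subsequential limit, and put $v(s)=\ip{V(s)}\psi$.

Then $V$ is continuous, non-decreasing and concave, with $V(0)=0$ and $v(1)=\delta$. By \eqref{lin}, $\Psi(sc\psi_N)=\nu sc\psi_N+o(c)$ for $c=c_{N,k}$. Applying $\Psi^k$ and using Lemma \ref{orbit}(c) gives
\begin{equation}\label{poincare}
V(\nu s)=\Psi V(s).
\end{equation}
In \eqref{poincare}, and in the rest of the proof, $N=\infty$. By \eqref{cone} and passage to the limit, $V(s)\in\cK$ for $s\le1$. Hence $v(\nu)\ge\beta v(1)$. As $v$ is concave and non-decreasing, $s=1$ is the only solution of $v(s)=\delta$.

By \eqref{lin} and \eqref{poincare}, $V(\nu s)=TV(s)+o(v(s))$ as $s\downarrow0$. This has two consequences. First, $v(\nu s)/v(s)\to\nu$. As $v(s)/s$ is monotone, it follows that $v(su)/v(u)\to s$ as $u\downarrow0$. Second, $q=\limsup_{s\downarrow0}\|QV(s)\|/v(s)\le1$ satisfies $q\le(\theta/\nu)q$, so $q=0$. Together these give
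\begin{equation}\label{small}
V(s\nu^{-m})=v(\nu^{-m})\,(s\psi+o(1))\qquad(m\to\infty).
\end{equation}

Let $\gamma\in[0,\infty]$ be a limit point of $v(\nu^{-m})/c_m$. If $\gamma=\infty$, then $V(\nu^{-m}/2)-c_m\psi\in\cK$ for some $m$. Applying \eqref{cone} $m$ times gives $v(1/2)\ge\delta$, which is false. So $\gamma<\infty$. By \eqref{poincare}, \eqref{small} and Lemma \ref{orbit}(c), along the corresponding subsequence,
\[
V(s)=\Psi^mV(s\nu^{-m})=\Psi^m(s\gamma c_m\psi)+o(1).
\]
Thus $\gamma>0$ and $v(1/\gamma)=\delta$, which forces $\gamma=1$. Therefore $V(s)=\lim_m\Psi^m(sc_m\psi)$. This does not depend on the subsequence, which proves the first claim.

Convergence in law follows from \eqref{laplace} and the continuity of $V$ at zero. By \eqref{poincare}, $f=1-e^{-V(\infty)}$ is a non-zero solution of $f=1-e^{-Tf}$. The only such solution is the survival probability as a function of the initial type \cite[Theorem 6.2]{BJR07}. Hence $\PP(W>0)=\int f=\rho$.
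\end{proof}

\subsection{The size of the norming constants}

Put $\gamma_{N,k}=\nu_N^kc_{N,k}\ge\delta$. For non-negative quantities we write $X\simeq Y$ if for every $\eps>0$ there is a $C_\eps$ such that $|X-Y|\le\eps Y+C_\eps$ for all large $N\le\infty$ and all $k$. This is an equivalence relation.

\begin{prop}\label{size}
We have
\begin{equation}\label{eq:size}
\log(\gamma_{N,k}/\delta)\simeq\frac1{\log\nu}\int\psi_N^2\log^+\big(\psi_N\wedge c_{N,k}^{-1}\big).
\end{equation}
If the functions $\psi_N^2\log^+\psi_N$ are uniformly integrable, then $\gamma_{N,k}$ converges to some $\gamma\in(0,\infty)$ as $k,N\to\infty$, where $N=\infty$ is allowed.
\end{prop}

\begin{proof}
Let $\chi(x)=\int_0^1(1-e^{-tx})\,dt$, so that $1-e^{-x}=x-x\chi(x)$. The function $\chi$ is increasing and concave, with $\chi(x)\le1\wedge x$ and $1-\chi(x)\le1/x$. Concavity gives $x\chi'\le\chi$, so $x\sqrt{\chi(x)}$ is $\frac32$-Lipschitz. In the notation of Lemma \ref{orbit}, write $f_j=s_j(\psi_N+e_j)$, and for $0\le j<k$ put
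\[
d_j=\frac{\ip{f_j\chi(f_j)}{\psi_N}}{s_j},\qquad D_j=\frac{\|f_j\sqrt{\chi(f_j)}\|}{s_j},\qquad\ell_j=\int\psi_N^2\,\chi(s_j\psi_N).
\]
Then $s_{j+1}=\nu_Ns_j(1-d_j)$. We have $1-d_j\ge\beta/\theta^2$, and $d_j\le2\omega(2s_j)$ by \eqref{lin}. Since $s_j\le\delta\beta^{j-k}$, the terms $d_j$ are uniformly small when $k-j$ is large. Hence
\begin{equation}\label{sumd}
\log(\gamma_{N,k}/\delta)=-\sum_j\log(1-d_j)\simeq\sum_jd_j,\qquad\log(1/s_{k-i})\simeq i\log\nu\quad(0\le i\le k).
\end{equation}

Next we compare $d_j$ with $\ell_j$. By \eqref{row} and Cauchy--Schwarz,
\[
\|T_N(f_j\chi(f_j))\|\le\|w\sqrt{\chi(f_j)}\|\,s_jD_j\le\omega(\sqrt{2s_j})\,s_jD_j .
\]
Applying $Q$ to $f_{j+1}=T_Nf_j-T_N(f_j\chi(f_j))$ gives
\[
\beta\|e_{j+1}\|\le\theta\|e_j\|+\omega(\sqrt{2s_j})D_j,\qquad e_0=0 .
\]
Take $\ell^2$ norms in $j$ and use $D_j\le2$. This shows that $\sum_j\|e_j\|^2\le\eps\sum_jD_j^2+C_\eps$ for every $\eps>0$. Moreover,
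\[
|d_j-D_j^2|\le D_j\|e_j\|,\qquad|D_j-\sqrt{\ell_j}|\le\tfrac32\|e_j\| .
\]
Therefore $\sum_jd_j\simeq\sum_jD_j^2\simeq\sum_j\ell_j$.

Since $s_j$ grows geometrically, $\sum_j\chi(s_jy)$ differs from $\#\{j<k:s_jy\ge1\}$ by a bounded amount. By \eqref{sumd}, this count is $\simeq\log^+(y\wedge s_0^{-1})/\log\nu$, uniformly in $y$. Putting $y=\psi_N$ and integrating against $\psi_N^2$ proves \eqref{eq:size}.

Now assume uniform integrability. By Fatou's lemma we may include $N=\infty$ in the family. By \eqref{eq:size}, $\gamma_{N,k}\le\Gamma$ for some constant $\Gamma$. Let $g_j=\Psi^j(sc_{N,k}\psi_N)\le s\gamma_{N,k}\nu_N^{j-k}\psi_N$. Telescoping gives
\[
0\le1-\frac{\pi g_k}{s\gamma_{N,k}}=\sum_{j<k}\frac{\nu_N^{k-j}\ip{g_j\chi(g_j)}{\psi_N}}{s\gamma_{N,k}}
\le\sum_{i\ge1}\int\psi_N^2\chi(s\Gamma\nu_N^{-i}\psi_N)\le C\int\psi_N^2\log(1+s\Gamma\psi_N).
\]
The right side tends to zero as $s\downarrow0$, uniformly in $N$. Since $\pi g_k\to v(s)$, every limit point of $\gamma_{N,k}$ equals $\lim_{s\downarrow0}v(s)/s$.
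\end{proof}

\section{Proof of Theorems \ref{law} and \ref{centre}}\label{s:law}

We have $\sum a_{ij}^2=\|\kappa_N\|^2=O(1)$ and $\max a_{ij}\le\eps_N$, so $\sum a_{ij}^3\to0$. The $\chi^2$ distance between the laws of $G_N$ for two choices of $h$ is at most $\exp(C\sum a_{ij}^3)-1$. So these laws are asymptotically equal in total variation, as observed by Janson \cite{Jan}. We therefore take $h(x)=1-e^{-x}$.

For sets of nodes $S,S'$ we write $f(S)=\sum_{x\in S}f(x)$ and $a(S,S')=\sum_{x\in S,y\in S'}a_{xy}$. Throughout, $k=k_N$ and $c=c_{N,k_N}$.

\bigskip\noindent{\bf Step 1: Growing two clusters.}
This step does not use (K2). Put $S_0=\{A_1\}$, $S_1=\{A_2\}\setminus S_0$ and $B_m=S_0\cup\dots\cup S_m$. Let $S_{m+2}$ be the set of nodes outside $B_{m+1}$ that have a neighbor in $S_m$. Let $\cF_m$ be generated by $S_0,\dots,S_m$.

No pair of nodes is inspected twice, and pairs between $S_m$ and $S_{m+1}$ are never inspected. If $H_N>m$, then $S_m$ and $S_{m+1}$ are the true distance shells of radii $\lfloor m/2\rfloor$ and $\lfloor(m+1)/2\rfloor$ around the two roots. In that case $H_N=m+1$ exactly when an edge joins them. Hence, for $t\ge0$,
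\begin{equation}\label{hazard}
\PP(H_N>t)=\EE\Big[{\bf1}_{\{A_1\ne A_2\}}\exp\Big(-\sum_{m<t}a(S_m,S_{m+1})\Big)\Big].
\end{equation}
Put $a_m(y)=a(S_m,\{y\})$. Given $\cF_{m+1}$, the nodes $y$ enter $S_{m+2}$ independently, with probabilities
\[
q_m(y)={\bf1}_{\{y\notin B_{m+1}\}}(1-e^{-a_m(y)})\le a_m(y).
\]

\begin{lemma}\label{step}
For every non-negative function $f$ on the nodes,
\[
0\le\EE[e^{-f(S_{m+2})}\mid\cF_{m+1}]-e^{-(\Psi f)(S_m)}\le\sum_{y\in B_{m+1}}a_m(y)f(y)+\sum_ya_m(y)^2f(y).
\]
\end{lemma}

\begin{proof}
Write $z=1-e^{-f(y)}\le1\wedge f(y)$ and $a=a_m(y)$. The two terms are the products over $y$ of $1-q_m(y)z$ and of $e^{-az}$. For $y\notin B_{m+1}$ we have $e^{-az}\le1-(1-e^{-a})z\le e^{-az}+a^2z$, where the first inequality is convexity in $z$. For $y\in B_{m+1}$ we have $e^{-az}\le1\le e^{-az}+az$. All factors lie in $[0,1]$, so the products differ by at most the sum of the differences.
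\end{proof}

Iterating the lower bound gives, for $i\in\{0,1\}$,
\begin{equation}\label{dom}
\EE[1-e^{-f(S_{2t+i})}]\le\int\Psi^tf .
\end{equation}
By Minkowski's inequality we also have
\begin{equation}\label{al2}
\sum_ya_m(y)^2=N\|a_m\|^2\le w(S_m)^2/N .
\end{equation}

\bigskip\noindent{\bf Step 2: The clusters at depth $k$.}

\begin{lemma}\label{apriori}
For every fixed integer $J\ge0$, the following random variables are tight:
\[
K_N=\max_{0\le m\le2k+J}\alpha^{k-m/2}\,w(B_m)/\sqrt N .
\]
\end{lemma}

\begin{proof}
Let $n>J$ and $g=c_{N,k+n}\,w/(2\|w\|)$. For $t\le k+J$, apply \eqref{dom} to $f=\alpha^{k+J-t}g$. By \eqref{basic} and Lemma \ref{orbit}(b),
\[
\PP\big(\alpha^{k+J-t}g(S_{2t+i})>1\big)\le C\beta^{J-n}(\alpha/\beta)^{k+J-t}.
\]
The sum over $t$ and $i$ is $O(\beta^{J-n})$, which is small for large $n$. Now use $c_{N,k+n}\ge\theta^{-2n-2}N^{-1/2}$, and sum over the shells in $B_m$.
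\end{proof}

\begin{lemma}\label{two}
The pair $(c\,\psi_N(S_{2k}),\,c\,\psi_N(S_{2k+1}))$ converges in law to $(W_1,W_2)$.
\end{lemma}

\begin{proof}
Fix $u_0,u_1\in[0,u]$. Put $g_{2t+i}=\Psi^{k-t}(u_ic\psi_N)$ for $0\le t\le k$ and $i\in\{0,1\}$, so that $g_m=\Psi g_{m+2}$. Let
\[
Y_m=\exp\big(-g_m(S_m)-g_{m+1}(S_{m+1})\big),\qquad\Delta_m=\EE[Y_{m+1}\mid\cF_{m+1}]-Y_m .
\]
By Proposition \ref{V}, $\EE Y_0\to\EE e^{-u_0W_1-u_1W_2}$. It therefore suffices to show that $\EE\Delta\to0$, where $\Delta=\sum_{m<2k}\Delta_m$.

Write $j=2k-m\ge1$ and $X=w(B_{m+1})/\sqrt N\le K_N\alpha^{(1-j)/2}$. By \eqref{basic}, $g_{m+2}\le u\theta^jw/\sqrt N$. Also
\begin{equation}\label{wB}
\frac1N\sum_{y\in B_{m+1}}w(y)^2\le\min\{X^2,\eps_NX\}.
\end{equation}
Lemma \ref{step}, Cauchy--Schwarz and \eqref{al2} now give
\[
0\le\Delta_m\le u\theta^j\big(X\min\{X,\sqrt{\eps_NX}\}+\eps_NX^2\big).
\]
On the event $\{K_N\le K\}$, this bound tends to zero for each $j$, and it is $O((\theta/\alpha)^j)$ uniformly in $N$. Thus $\Delta\to0$ in probability. Finally, $0\le Y_m\le1$ implies $\EE[\sum_{n\ge m}\Delta_n\mid\cF_{m+1}]\le1$. Hence $\EE\Delta^2\le2\EE\Delta\le2$, and so $\EE\Delta\to0$.
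\end{proof}

\bigskip\noindent{\bf Step 3: A law of large numbers near depth $k$.}
For fixed $j\in\mathbb Z$ put
\[
\eta_j=\sqrt N\,a_{2k+j},\qquad\zeta_j=\sqrt N\,q_{2k+j},\qquad x_j=\pi\eta_j=\nu_N\psi_N(S_{2k+j})/\sqrt N .
\]
By \eqref{al2}, $\|\zeta_j\|\le\|\eta_j\|\le K_N\alpha^{j/2}$, provided that $J\ge j$ in Lemma \ref{apriori}.

\begin{lemma}\label{lln}
For every fixed $j\in\mathbb Z$, we have $a(S_{2k+j},S_{2k+j+1})=\nu^{j-1}x_0x_1+\op(1)$.
\end{lemma}

\begin{proof}
Write $m=2k+j$. Given $\cF_{m+1}$, the function $\eta_{j+2}=N^{-1/2}\sum_{y\in S_{m+2}}\kappa_N(y,\cdot)$ is a sum of independent terms. Its mean is $T_N\zeta_j$, and
\[
\EE\big[\|\eta_{j+2}-T_N\zeta_j\|^2\mid\cF_{m+1}\big]\le\ip{q_m}{w^2}\le\eps_N\|w\|\,\|\eta_j\|=\op(1).
\]
Moreover $0\le\eta_j-\zeta_j\le\eta_j({\bf1}_{B_{m+1}}+a_m)$. So \eqref{row} and \eqref{wB} give
\begin{equation}\label{etazeta}
\|T_N(\eta_j-\zeta_j)\|\le\big(\|w{\bf1}_{B_{m+1}}\|+\eps_N\|\eta_j\|\big)\|\eta_j\|=\op(1).
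\end{equation}
Hence $\eta_{j+2}=T_N\eta_j+\op(1)$ in $L^2$.

Applying $\pi$ gives $x_{j+2}=\nu x_j+\op(1)$, and so $x_jx_{j+1}=\nu^jx_0x_1+\op(1)$. Applying $Q$ gives, for every fixed $n$,
\[
\|Q\eta_j\|\le\theta^n\|\eta_{j-2n}\|+\op(1)\le K_N\alpha^{j/2}(\theta/\alpha)^n+\op(1).
\]
Thus $\|Q\eta_j\|=\op(1)$. A step function satisfies $\|f\|_\infty\le\sqrt N\|f\|$, and therefore
\[
\|a_{m+1}\|_\infty\le\|Q\eta_{j+1}\|+\eps_Nx_{j+1}=\op(1).
\]

Given $\cF_{m+1}$, the sum $a(S_{m+1},S_{m+2})=\sum_{y\in S_{m+2}}a_{m+1}(y)$ has mean
\[
\ip{\zeta_j}{\eta_{j+1}}=(\pi\zeta_j)\,x_{j+1}+\op(1)=x_jx_{j+1}+\op(1).
\]
The last equality follows from \eqref{etazeta} and $\pi T_N=\nu_N\pi$. The conditional variance is at most $\|a_{m+1}\|_\infty$ times the mean. Chebyshev's inequality gives the claim with $j+1$ in place of $j$.
\end{proof}

\bigskip\noindent{\bf Step 4: Evaluation of the limit.}
By \eqref{al2}, $\EE[a(S_{m+1},S_{m+2})\mid\cF_{m+1}]\le w(B_{m+1})^2/N$. Hence
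\[
\EE\big[a(S_{m+1},S_{m+2});\ w(B_{m+1})\le K\alpha^{(m+1)/2-k}\sqrt N\big]\le K^2\alpha^{m+1-2k}.
\]
Also $\EE\,a(S_0,S_1)=O(1/N)$. By Lemma \ref{apriori} and Markov's inequality, the terms with $m<2k-n$ in \eqref{hazard} therefore have a sum that tends to zero in probability, as $N\to\infty$ and then $n\to\infty$. For $t=2k+j$ with $j$ fixed, Lemma \ref{lln} now yields
\[
\sum_{m<t}a(S_m,S_{m+1})=\frac{\nu^{j-1}}{\nu-1}x_0x_1+\op(1)=\nu^{t-b_N}\cdot c\,\psi_N(S_{2k})\cdot c\,\psi_N(S_{2k+1})+\op(1).
\]
The factor $\nu^{t-b_N}$ is bounded. So \eqref{hazard} and Lemma \ref{two} prove \eqref{eq:law} for bounded $t-2k$.

Both terms in \eqref{eq:law} are non-increasing in $t$. The second goes from $1$ to $1-\rho^2$, and the first lies between $1$ and $1-\rho^2-o(1)$ by \eqref{conn}. So the convergence is uniform in $t$, and Theorem \ref{law} is proved.

For Theorem \ref{centre}, note that $\psi_N\le\sqrt N\le1/c$. Hence the integral in \eqref{eq:size} equals $L_N$. Since
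\[
b_N=2k+O(1)=\log_{\nu_N}N+\frac{2\log\gamma_{N,k}}{\log\nu_N}+O(1),
\]
we obtain \eqref{eq:centre}. The criterion for tightness follows, because $H_N-b_N$ is tight by \eqref{eq:law}.

Under uniform integrability, Proposition \ref{size} gives $\nu^mc_m\to\gamma$, so $W$ has the law of $\gamma W^*$. It also gives $\nu_N^kc\to\gamma$. For bounded $t-2k$ this implies
\[
\gamma^2\nu^{t-b_N}=(1+o(1))\frac{\nu}{\nu-1}\,\frac{\nu_N^{\,t}}N .
\]
Thus \eqref{eq:KS} holds for such $t$, and for all $t$ by monotonicity as before. \qed

\section{Proof of Theorem \ref{cap}}\label{s:cap}

Write $n=n_N$ and $s_t=\phi_N^t(N^{-1/2})$. By Theorem \ref{tight}, it suffices to show that
\begin{equation}\label{goal}
\lim_{J\to\infty}\limsup_{N\to\infty}\PP(H_N\le2(n-J))=0,\qquad\liminf_{N\to\infty}\PP(H_N\le2n+1)>0 .
\end{equation}
Indeed, these bound $m_N-2n$ from below and from above, respectively.

By (R1) and concavity, there is a constant, denoted by $\beta>1$ in this section, such that $\phi_N(s)\ge\beta s$ on $[0,s_*]$ for large $N$. Hence $n$ is finite, $s_1\ge N^{-1/2}$, and $s_t\le s_*\beta^{t-n+1}$ for $t<n$. Also $n\to\infty$, since (R1) gives $\sup_N\phi_N(s)\to0$ as $s\downarrow0$. In Steps 1 and 2 we take $h(x)=1-e^{-x}$.

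\bigskip\noindent{\bf Step 1: The lower bound.}
For capacities, $\Psi(u\lambda)=\phi_N(u)\lambda$. Let $J\ge2$ and $t\le n-J$. Apply \eqref{dom} to $f=\beta^{(n-t)/2}s_1\lambda$. By concavity, its right side is at most $\mu_N\beta^{(n-t)/2}s_{t+1}=O(\beta^{-(n-t)/2})$. So, outside an event of probability $O(\beta^{-J/2})$,
\begin{equation}\label{good}
s_1\lambda(S_{2t+i})\le\beta^{-(n-t)/2}\qquad\text{for all }t\le n-J,\ i\in\{0,1\}.
\end{equation}
The set $B=B_{2(n-J)+1}$ is the union of the balls of radius $n-J$ around $A_1$ and $A_2$. On the event \eqref{good} we have $\lambda(B)=O(\beta^{-J/2}\sqrt N)$. The sum in \eqref{hazard} with $t=2(n-J)$ is then at most $\lambda(B)^2/l_N=O(\beta^{-J})$. This proves the first part of \eqref{goal}.

\bigskip\noindent{\bf Step 2: The upper bound.}
We use the construction of Norros and Reittu \cite[Proposition 3.1]{NR}. Start a branching process from an individual with a uniform mark in $\{1,\dots,N\}$. An individual with mark $i$ has a Poisson$(\lambda_i)$ number of children, whose marks are independent and equal $j$ with probability $\lambda_j/l_N$. Go through the individuals in breadth-first order, and discard each one whose mark has already occurred among those retained, together with its descendants. The remaining generations have the law of the distance shells around $A_1$.

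Let $C_n$ be the total capacity of generation $n$ before discarding. Then
\[
\EE e^{-C_n/\sqrt N}=\frac1N\sum_ie^{-s_n\lambda_i}\le\EE e^{-s_*\Lambda}+o(1),
\]
so that $\PP(C_n\ge\eps\sqrt N)\ge1-\EE e^{-s_*\Lambda}-\eps-o(1)$.

List the marks as $M_0,M_1,\dots$, adding independent marks if the process dies out. Let $\tau$ be the first index with $\lambda_{M_0}+\dots+\lambda_{M_\tau}\ge\eps\sqrt N$. For $i\ge1$ we have $\PP(\lambda_{M_i}\ge\mu_N/2)\ge1/2$, so $\EE\tau\le4\eps\sqrt N/\mu_N+2$. The probability of a repetition among $M_0,\dots,M_\tau$ is at most $\EE\tau\cdot\eps\sqrt N/l_N=O(\eps^2)+o(1)$. For small $\eps$ and large $N$, the ball of radius $n$ around $A_1$ thus has capacity at least $\eps\sqrt N$ with probability at least $2\eps$.

By Step 1 we can fix $J_0$ such that the ball of radius $n-J_0$ has capacity above $\eps\sqrt N/2$ with probability at most $\eps$. Put $\eps'=\eps/(2J_0)$. Then there is a deterministic $t\in(n-J_0,n]$ such that the shell of radius $t$ around $A_1$ has capacity at least $\eps'\sqrt N$ with probability at least $\eps'$. By Jensen's inequality, applied after conditioning on $G_N$, the same holds for $A_1$ and $A_2$ together with probability at least $\eps'^2$.

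Given the shells up to radius $t$, either the two balls intersect, or the pairs between their outer shells have not been inspected. Therefore
\[
\PP(H_N\le2n+1)\ge\eps'^2\big(1-e^{-\eps'^2/\mu_N}\big),
\]
which proves the second part of \eqref{goal}.

\bigskip\noindent{\bf Step 3: General $h$.}
Couple the graph $G_N'$ defined by $h$ to the graph $G_N$ above, maximally and independently for each pair. The two graphs disagree at the pair $xy$ with probability at most $Ca_{xy}(1-e^{-a_{xy}})$. If $\lambda_x\le\sqrt N$, then by concavity the sum of these bounds over $y$ is
\[
C\lambda_x\phi_N(\lambda_x/l_N)=O(\lambda_xs_1).
\]
Given $\cF_m$, the pairs that meet $S_m$ but no earlier shell have not been inspected. Let $\mathcal G$ be the event that the graphs agree at all pairs meeting $B$. Summing over the shells and using \eqref{good}, we get $\PP(\mathcal G^c)=O(\beta^{-J/2})$. On $\mathcal G$, the balls of radius $n-J$ around $A_1$ and $A_2$ are the same in both graphs. So the first part of \eqref{goal} holds for $G_N'$.

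Now fix $J$ so large that $\PP(\mathcal G,\,H_N\le2n+1)$ is bounded away from zero. On this event, a shortest path in $G_N$ has at most $2J$ edges that do not meet $B$. Condition on $G_N$, $A_1$, $A_2$ and $\mathcal G$. Each of these edges then belongs to $G_N'$ independently, with probability $1\wedge\big(h(a_{xy})/(1-e^{-a_{xy}})\big)\ge h_0$. So the second part of \eqref{goal} holds for $G_N'$ as well. \qed

\appendix
\section{Appendix: i.i.d.\ capacities}

We prove Corollary \ref{iid}. Condition (R2) holds almost surely by the law of large numbers, which gives the first claim. Put $X_i=\lambda_i^2/\EE[\Lambda^2]$ and $\bar X=N^{-1}\sum_iX_i$. Then $\psi_N(i)^2=X_i/\bar X$ and $\nu_N/\nu=\bar X+O_{\PP}(N^{-1/2})$. Let
\[
g_N(x)=x\log^+(x\wedge N),\qquad\widehat g_N=\frac1N\sum_ig_N(X_i),\qquad\bar g_N=\EE g_N(X_1).
\]
The function $N^{-1}(x\log N-g_N(x))^2$ is at most $Cx$ and tends to zero pointwise. Dominated convergence and Chebyshev's inequality therefore give
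\begin{equation}\label{nuN}
(\nu_N/\nu-1)\log N=\widehat g_N-\bar g_N+\op(1).
\end{equation}

If $\EE[\Lambda^2\log^+\Lambda]<\infty$, then the right side of \eqref{nuN} is $\op(1)$, and the functions $\psi_N^2\log^+\psi_N$ are almost surely uniformly integrable. So \eqref{eq:KS} holds, and $\nu_N^t/\nu^t\to1$ in probability for $t=O(\log N)$. By monotonicity in $t$, this proves the second claim.

Otherwise $\bar g_N\to\infty$, and $\widehat g_N=O_{\PP}(\bar g_N)$ by Markov's inequality. Since $\max_iX_i\le N$ {\bf whp}, we have $2L_N=\widehat g_N+\op(\bar g_N)$. By \eqref{nuN},
\[
\log_{\nu_N}N-\log_\nu N=\frac{\bar g_N-\widehat g_N}{(\log\nu)^2}+\op(\bar g_N).
\]
Combining these with \eqref{eq:centre} gives $b_N-\log_\nu N=(1+\op(1))\,\bar g_N/(\log\nu)^2\to\infty$. The last claim now follows from \eqref{eq:law}. \qed

\section{Appendix: Exponent three}

We prove Corollary \ref{three}. Condition (R1) holds with $\nu=\infty$, and $l_N=2\sigma N+O(\sqrt N)$. For $N^{-1/2}\le s\le1$, split the sum defining $\phi_N(s)$ at $i=Ns^2$. The terms with $i\le Ns^2$ contribute $O(Ns)$. For the others, use $1-e^{-x}=x+O(x^2)$. This gives, uniformly in $s$,
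\[
\phi_N(s)=\sigma s\,(\log(1/s)+O(1)).
\]
Take $s_*$ small, and put $y_t=-\log\phi_N^t(N^{-1/2})$. Then $y_0=\frac12\log N$, $y_{n_N}$ is bounded, and for $t<n_N$,
\[
y_t-y_{t+1}=\log(\sigma y_t)+O(1/y_t).
\]
Let $F(y)=\sigma^{-1}\operatorname{li}(\sigma y)-\frac12\log\log y$. Then
\[
F'(y)=\frac1{\log(\sigma y)}-\frac1{2y\log y},\qquad F''(y)=-\frac1{y\log^2(\sigma y)}+O(y^{-2}),\qquad F'''(y)=O(y^{-2}).
\]
In Taylor's formula the two terms of order $1/y_t$ cancel, which leaves
\[
F(y_t)-F(y_{t+1})=1+O\Big(\frac1{y_t\log y_t}\Big).
\]
The spacing of the $y_t$ is of order $\log y_t$. So the errors sum to at most $C\int_2^\infty dy/(y\log^2y)<\infty$. Hence $n_N=F(\frac12\log N)+O(1)$, and Theorem \ref{cap} gives the result. \qed

\end{document}
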